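# Thin sequences via a telescoping product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorkin, Pott and Wick characterized thin sequences in the disc by almost isometric interpolation in $H^p$, by asymptotic orthonormality of reproducing kernels, and by Carleson embedding constants. We give a short, self-contained proof of their full theorem. Earlier proofs rely on Volberg's theorem or Earl's interpolation theorem, followed by an abstract existence theorem for P. Beurling functions. We replace these results by one explicit product, which is estimated by a telescoping sum.

## 1. The theorem

Throughout, $(z_n)_{n\ge1}$ is a Blaschke sequence of distinct points in the unit disc $\mathbb D$. Let $B$ be its Blaschke product, $B_n$ the product with the $n$th factor removed, and $K_B=H^2\ominus BH^2$. Put
$$
d_n=1-|z_n|^2,\qquad \delta_n=|B_n(z_n)|,\qquad h_n(z)=\frac{\sqrt{d_n}}{1-\bar z_nz}.
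$$
Thus $\sum d_n<\infty$, $0<\delta_n<1$ and $\|h_n\|_2=1$. The sequence is *thin* if $\delta_n\to1$.

For $1\le p\le\infty$, let $\ell^p_N$ be the $\ell^p$ space over the indices $n\ge N$. With $1/\infty=0$, write
$$T_{p,N}F=\big(d_n^{1/p}F(z_n)\big)_{n\ge N}.$$
We use the definitions of [GPW].

* $(z_n)$ is $EIS_p$ if for each $\varepsilon>0$ there is $N$ such that every $a\in\ell^p_N$ equals $T_{p,N}F$ for some $F\in H^p$ with $\|F\|_p\le(1+\varepsilon)\|a\|_p$.
* $(z_n)$ is *strong* $AIS_p$ if for each $\varepsilon>0$ there is $N$ such that every nonzero $a\in\ell^p_N$ admits $G\in H^p$ with $\|G\|_p\le\|a\|_p$ and $\|T_{p,N}G-a\|_p<\varepsilon\|a\|_p$.
* $(h_n)$ is an *AOB* (asymptotically orthonormal basic sequence) if for every $N\ge1$ there are constants $0<c_N\le C_N<\infty$, both tending to $1$, such that
$$c_N\|a\|_2^2\le\Big\|\sum_{n\ge N}a_nh_n\Big\|_2^2\le C_N\|a\|_2^2\qquad(a\in\ell^2_N).$$

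For a positive measure $\mu$ on $\mathbb D$, set
$$
\mathcal C(\mu)=\sup_{g\in H^2,\ \|g\|_2=1}\int|g|^2\,d\mu,\qquad
\mathcal R(\mu)=\sup_{w\in\mathbb D}\Big(\int\frac{1-|w|^2}{|1-\bar wz|^2}\,d\mu(z)\Big)^{1/2}.
$$
Let $\mu_N$ be the measure with mass $d_n$ at $z_n$ for each $n\ge N$. Let $\nu_N$ be the measure with mass $d_n/\delta_n$ at the same points.

**Theorem 1** ([GPW, Theorem 4.6]). *The following are equivalent.*

1. *$(z_n)$ is $EIS_p$ for some $p\in[1,\infty]$.*
2. *$(z_n)$ is thin.*
3. *$(h_n)$ is a complete AOB in $K_B$.*
4. *$(z_n)$ is strong $AIS_p$ for some $p\in[1,\infty]$.*
5. *The $\mu_N$ are Carleson measures and $\mathcal C(\mu_N)\to1$.*
6. *The $\nu_N$ are Carleson measures and $\mathcal R(\nu_N)\to1$.*

*If these conditions hold, then (1) and (4) hold for every $p\in[1,\infty]$.*

### Earlier proofs

The difficulty is to pass from thinness to constants that tend to $1$. The central objects are *P. Beurling functions*: functions $f_n\in H^\infty$ with
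$$f_n(z_n)=1,\qquad f_n(z_k)=0\quad(k\ne n),\tag{1.1}$$
for which one needs $\sum_{n\ge N}|f_n|\le1+\varepsilon$ when $N$ is large.

The proof in [GPW] quotes (2)⇔(3) from Volberg [V] (see also [CFT]), whose argument uses the Axler–Chang–Sarason estimate for products of Hankel operators. It then obtains Beurling functions for a tail of the sequence from the commutant lifting theorem and P. Beurling's theorem [C].

The simplest later route that I know starts from Earl's theorem [E]. This bounds the $H^\infty$ interpolation constant by $(1+\sqrt{1-\delta^2})^2/\delta^2$, where $\delta=\inf\delta_n$, and is proved by perturbing the zeros of a Blaschke product. Gorkin, McCarthy, Pott and Wick [GMPW] deduce Volberg's theorem from Earl's bound and a Shapiro–Shields estimate for Gram matrices. Gorkin and Wick [GW, §3] obtain the $f_n$ from Earl's bound, an existence theorem for uniform algebras, and normal families.

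Jones [J] gave an explicit formula for functions satisfying (1.1) with $\sum|f_n|$ bounded; see also [VGK]. However, even the optimized bound for that formula in [NOS] is always at least $e$, so it does not give Theorem 1.

### What is new

Our contribution is the following inequality, with an explicit and elementary construction. It holds for every Blaschke sequence of distinct points.

**Proposition 2.** *Let $L>0$ and $\kappa=1+8L(1+L)$. There are $f_n\in H^\infty$ satisfying (1.1) and*
$$\sum_{n\ge1}\delta_n^{\kappa}\,|f_n(z)|\le\Big(1+\frac1L\Big)^2\qquad(z\in\mathbb D).$$

Conditions (1), (3), (5) and (6) all follow directly from these functions. In particular, Volberg's equivalence (2)⇔(3) is proved along the way. We use no interpolation theorem, no Carleson embedding theorem and no lifting theorem.

The ordering by modulus and the functions $\varphi_k$ below come from Jones's formula. The new step is to replace his exponential by the product $\prod(1+\varphi_k)^{-1}$, for which the squared moduli telescope with constant $1$. In Section 3, the series (3.2), the test on kernels and the final iteration follow [GPW] and are proved here in full. The subsequence argument for (1)⇒(2) in [GPW] is replaced by interpolation of a single unit vector, as is done there for $p=\infty$.

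### Tools

Beyond the reproducing formula $\langle g,h_n\rangle=\sqrt{d_n}\,g(z_n)$, we need two textbook facts about $F\in H^p$ (see [G, Chapter II]).

* **(A)** If $F$ vanishes at the zeros of a Blaschke product $b$, then $F/b\in H^p$ and $\|F/b\|_p=\|F\|_p$.
* **(B)** $(1-|w|^2)^{1/p}|F(w)|\le\|F\|_p$ for $w\in\mathbb D$.

For $p=2$, (B) is the Cauchy–Schwarz inequality. Other finite $p$ reduce to this case by dividing out the zeros and taking the power $p/2$.

Finally, put
$$
\sigma_{nk}=\frac{d_nd_k}{|1-\bar z_kz_n|^2}=1-\Big|\frac{z_n-z_k}{1-\bar z_kz_n}\Big|^2,\qquad s_n=\sum_{k\ne n}\sigma_{nk}.
$$
Since $\delta_n^2=\prod_{k\ne n}(1-\sigma_{nk})$, we have
$$1-s_n\le\delta_n^2\le e^{-s_n}.\tag{1.2}$$

## 2. Proof of Proposition 2

The statement does not depend on the enumeration, and $|z_n|\to1$. So in this section we may assume $|z_1|\le|z_2|\le\cdots$. Define
$$
\varphi_k(z)=L\,d_k\,\frac{1+\bar z_kz}{1-\bar z_kz},\qquad
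P_n=\prod_{k\ge n}\frac1{1+\varphi_k},\qquad
u_n=\varphi_nP_n .
$$
On $\mathbb D$ we have
$$
\operatorname{Re}\varphi_k(z)=L\,d_k\,\frac{1-|z_kz|^2}{|1-\bar z_kz|^2}>0,\qquad
|\varphi_k(z)|\le\frac{2L\,d_k}{|1-\bar z_kz|}.\tag{2.1}
$$
Since $\sum d_k<\infty$, the products converge locally uniformly. Each factor has modulus at most $1$, so $|P_n|\le1$.

**Step 1: the sum telescopes.** Because $\operatorname{Re}\varphi_n>0$,
$$|P_{n+1}|^2=|1+\varphi_n|^2|P_n|^2\ge|P_n|^2+|u_n|^2 .$$
Summing over $n$ gives
$$\sum_{n\ge1}|u_n|^2\le1\quad\text{on }\mathbb D.\tag{2.2}$$

**Step 2: $u_n$ is large at $z_n$.** For $k>n$ we have $d_k\le d_n$ and $1-|z_kz_n|^2\le d_k+d_n\le2d_n$. Hence (2.1) gives
$$\operatorname{Re}\varphi_k(z_n)\le2L\sigma_{nk},\qquad|\varphi_k(z_n)|^2\le4L^2\sigma_{nk},$$
and so
$$|1+\varphi_k(z_n)|^2\le1+4L(1+L)\sigma_{nk}\le e^{4L(1+L)\sigma_{nk}}.\tag{2.3}$$
Also $\varphi_n(z_n)=L(1+|z_n|^2)\ge L$. Using (1.2), we get
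$$
|u_n(z_n)|^2=\Big(\frac{\varphi_n(z_n)}{1+\varphi_n(z_n)}\Big)^2\prod_{k>n}\frac1{|1+\varphi_k(z_n)|^2}
\ge\frac{e^{-4L(1+L)s_n}}{(1+1/L)^{2}}\ge\frac{\delta_n^{\kappa-1}}{(1+1/L)^{2}} .
$$

**Step 3: normalize.** The functions
$$f_n=\frac{B_n\,u_n^2}{B_n(z_n)\,u_n(z_n)^2}$$
satisfy (1.1). By Step 2, $\delta_n^\kappa|f_n|\le(1+1/L)^2|u_n|^2$. Now apply (2.2). ∎

## 3. Proof of Theorem 1

### Consequences of thinness

Assume (2). Then $\eta_N=\sup_{n\ge N}\log(1/\delta_n)$ is positive and finite for every $N\ge1$, and $\eta_N\to0$. Fix $N$ and apply Proposition 2 with $L=\eta_N^{-1/3}$. We obtain functions satisfying (1.1) and
$$
\sum_{n\ge N}|f_n|\le M_N:=\big(1+\eta_N^{1/3}\big)^2\exp\big(8\eta_N^{1/3}+8\eta_N^{2/3}+\eta_N\big).\tag{3.1}
$$
Each $M_N$ is finite, and $M_N\to1$.

**(2)⇒(1), for every $p$.** Given $a\in\ell^p_N$, put
$$F=\sum_{n\ge N}a_nf_nh_n^{2/p},\tag{3.2}$$
with principal powers (note that $\operatorname{Re}h_n>0$). By (3.1) and the bound $|h_n(z)|\le(1-|z|)^{-1}$, the series converges pointwise with locally uniformly bounded partial sums. So $F$ is analytic. Since $h_n(z_n)=d_n^{-1/2}$, we have $T_{p,N}F=a$. Moreover,
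$$|F|\le M_N\sup_{n\ge N}|a_n||h_n|^{2/p}.$$
For $p=\infty$ this is the required bound. For $p<\infty$ it gives $|F|^p\le M_N^p\sum_{n\ge N}|a_n|^p|h_n|^2$, which we average over the circles $|z|=r<1$. In both cases
$$\|F\|_p\le M_N\|a\|_p.\tag{3.3}$$

**(2)⇒(5) and (6).** Let $g\in H^2$. Apply (B) to $f_ng$ at $z_n$, and use $\sum_{n\ge N}|f_n|^2\le M_N^2$:
$$
\int|g|^2d\mu_N=\sum_{n\ge N}d_n|(f_ng)(z_n)|^2\le\sum_{n\ge N}\|f_ng\|_2^2\le M_N^2\|g\|_2^2.\tag{3.4}
$$
Also $\int|h_N|^2d\mu_N\ge1$ and $\mu_N\le\nu_N\le e^{\eta_N}\mu_N$. Therefore
$$1\le\mathcal C(\mu_N)\le M_N^2,\qquad 1\le\mathcal R(\nu_N)^2\le\mathcal C(\nu_N)\le e^{\eta_N}M_N^2 .$$

**(2)⇒(3).** Let $a\in\ell^2_N$ be finitely supported and let $x=\sum a_nh_n$. The reproducing formula gives
$$\langle g,x\rangle=\langle T_{2,N}\,g,\,a\rangle\qquad(g\in H^2).\tag{3.5}$$
Taking $g=x$ and using (3.4) gives $\|x\|_2^2\le M_N\|x\|_2\|a\|_2$. Taking $g=F$ from (3.2), with $p=2$, and using (3.3) gives $\|a\|_2^2\le M_N\|a\|_2\|x\|_2$. Hence
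$$M_N^{-1}\|a\|_2\le\|x\|_2\le M_N\|a\|_2 .$$
By density this holds for all $a\in\ell^2_N$, so $(h_n)$ is an AOB. By (A), a function in $H^2$ is orthogonal to every $h_n$ exactly when it lies in $BH^2$. Thus the closed span of the $h_n$ is $K_B$.

### The converses

For fixed $k$, we have $\sigma_{nk}\le d_n/(1-|z_k|)^2\to0$ as $n\to\infty$. Consequently:

$(*)$ *Deleting finitely many points changes neither $\liminf\delta_n$ nor $\limsup s_n$.*

**(1)⇒(2).** Given $\varepsilon>0$, take $N$ from the definition of $EIS_p$. For $n\ge N$, choose $F$ with $\|F\|_p\le1+\varepsilon$ such that $T_{p,N}F$ is the unit vector at the index $n$. Let $b$ be the Blaschke product with zeros $z_k$, $k\ge N$, $k\ne n$. By (A) and (B),
$$1=d_n^{1/p}|F(z_n)|\le|b(z_n)|\,\|F/b\|_p\le(1+\varepsilon)|b(z_n)| .$$
By $(*)$, $\liminf\delta_n\ge1/(1+\varepsilon)$. Let $\varepsilon\to0$.

**(3)⇒(5).** Identity (3.5) does not require thinness. It gives $|\langle T_{2,N}g,a\rangle|\le\sqrt{C_N}\,\|g\|_2\|a\|_2$ for finitely supported $a$. Hence $1\le\mathcal C(\mu_N)\le C_N$.

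**(5) or (6) implies (2).** For $n\ge N$, since $\mu_N\le\nu_N$,
$$1+\sum_{k\ge N,\ k\ne n}\sigma_{nk}=\int|h_n|^2d\mu_N\le\min\{\mathcal C(\mu_N),\,\mathcal R(\nu_N)^2\}.$$
By $(*)$, the right side is at least $1+\limsup s_n$. Letting $N\to\infty$ gives $s_n\to0$, and so $\delta_n\to1$ by (1.2).

### Exact and approximate interpolation

**(1)⇔(4), for each fixed $p$.** If $F$ is as in the definition of $EIS_p$, then $G=F/(1+\varepsilon)$ satisfies the definition of strong $AIS_p$.

Conversely, let $0<\varepsilon<1$, take $N$ from the definition of strong $AIS_p$, and let $a^{(0)}=a\in\ell^p_N$. Recursively, let $G_j$ be the function that the definition provides for $a^{(j)}$, with $G_j=0$ if $a^{(j)}=0$. Put $a^{(j+1)}=a^{(j)}-T_{p,N}G_j$. Then
$$\|G_j\|_p\le\|a^{(j)}\|_p\le\varepsilon^j\|a\|_p .$$
So $F=\sum_jG_j$ converges in $H^p$, with $\|F\|_p\le(1-\varepsilon)^{-1}\|a\|_p$. Point evaluations are continuous by (B), so $T_{p,N}F=a$. Since $\varepsilon$ is arbitrary, the sequence is $EIS_p$.

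All six conditions are therefore equivalent. Since (2) gives (1) for every $p$, it also gives (4) for every $p$. ∎

## 4. Two remarks

These are not needed for Theorem 1.

**The constants.** If $\delta=\inf\delta_n>0$, Proposition 2 shows that $\sum a_nf_n$ interpolates any bounded data. So it also contains the sufficiency part of Carleson's interpolation theorem. As $\delta\to1$, it bounds the interpolation constant by $1+O((1-\delta)^{1/3})$. Earl's theorem gives the better exponent $1/2$, but Theorem 1 involves no rate.

**The Dyakonov–Nicolau theorem.** For a thin sequence there are $m_n\in(0,1)$ with $m_n\to1$ such that all data with $|a_n|\le m_n$ can be interpolated in the closed unit ball of $H^\infty$ [DN]. This is reproved in [GPW, §2] by an infinite gluing construction. It also follows from our product by letting $L$ depend on $k$.

Order the points by modulus. For $k>n$ put $r_{nk}=\sum_{l\ge k}\sigma_{nl}$, and let $t_k=\max_{n<k}r_{nk}$, with $t_1=1$. Then $t_k\to0$, because $r_{nk}\le s_n$, $s_n\to0$, and $r_{nk}\to0$ for each fixed $n$. Define $L_k>0$ by $L_k(1+L_k)=t_k^{-1/2}$. Then $L_k\to\infty$ and
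$$
\sum_{k>n}L_k(1+L_k)\sigma_{nk}\le\sum_{k>n}\frac{r_{nk}-r_{n,k+1}}{\sqrt{r_{nk}}}\le2\sum_{k>n}\big(\sqrt{r_{nk}}-\sqrt{r_{n,k+1}}\big)\le2\sqrt{s_n}.
$$
Since $\sigma_{1k}\ge d_1d_k/4$, the case $n=1$ gives $\sum L_kd_k<\infty$. We may therefore use $L_k$ in place of $L$ in $\varphi_k$. Then (2.2) still holds, and (2.3) holds with $L_k$. It follows that
$$m_n:=\delta_n|u_n(z_n)|^2\ge\delta_n(1+1/L_n)^{-2}e^{-8\sqrt{s_n}}\to1,\qquad\sum_n m_n|f_n|\le1 .$$
The required interpolant is $\sum a_nf_n$.
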